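\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\dR}{H^1_{\mathrm{dR}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\allowdisplaybreaks

\title[A classification of supercongruences]{A classification of supercongruences between sums of products of two binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 11A07, 11G05, 11G18, 14F30, 33C05}

\begin{document}

\begin{abstract}
Consider the sums $\sum_{k=0}^{p-1}b_k/m^k$, where $m$ is rational and $b_k$ is one of
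$\binom{2k}k^2$, $\binom{3k}k\binom{2k}k$, $\binom{4k}{2k}\binom{2k}k$, $\binom{6k}{3k}\binom{3k}k$.
We find all pairs of such sums which agree modulo $p^2$, up to a rational factor and a Legendre symbol, for all large primes $p$. Apart from the duality of Z.-H. Sun and Z.-W. Sun, there is essentially just one:
\[
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{(-2)^k}\equiv\leg{-1}p\sum_{k=0}^{p-1}\frac{\binom{4k}{2k}\binom{2k}k}{16^k}\pmod{p^2}.
\]
It comes from an elliptic curve without complex multiplication. We also characterize the linear congruences modulo $p^2$ among three such sums, and determine the sums which vanish modulo $p^2$ for a positive proportion of primes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p>3$ is a prime, $\leg{\cdot}p$ is the Legendre symbol, and ``almost all'' means ``all but finitely many''. For $s\in\{2,3,4,6\}$ and a $p$-adic integer $x$, put
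\[
S_s(x):=\sum_{k=0}^{p-1}\binom{-1/s}k\binom{1/s-1}kx^k .
\]
For $s=2,3,4,6$ the coefficient of $x^k$ equals, respectively,
\[
\frac{\binom{2k}k^2}{16^k},\qquad \frac{\binom{3k}k\binom{2k}k}{27^k},\qquad
\frac{\binom{4k}{2k}\binom{2k}k}{64^k},\qquad \frac{\binom{6k}{3k}\binom{3k}k}{432^k}.
\]
Let $D_s=-1,-3,-2,-1$ in these four cases. Mortenson \cite{Mo1,Mo2} proved the conjecture of Rodriguez-Villegas \cite{RV} that $S_s(1)\equiv\leg{D_s}p\pmod{p^2}$. This was extended to the duality
\begin{equation}\label{dual}
S_s(1-x)\equiv\leg{D_s}pS_s(x)\pmod{p^2}
\end{equation}
by Z.-H. Sun \cite{Su} for $s=2$, and by Z.-W. Sun \cite[Corollary 1.2]{S} for $s=3,4,6$.

Modulo $p$ there are many more congruences between two of these sums, since every isogeny between the underlying elliptic curves yields one. Our first theorem decides which of them hold modulo $p^2$.

\begin{theorem}\label{T1}
{\rm(i)} For every prime $p>3$ we have
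\begin{align}
\sum_{k=0}^{p-1}\frac{\binom{2k}k^2}{(-2)^k}&\equiv\leg{-1}p\sum_{k=0}^{p-1}\frac{\binom{4k}{2k}\binom{2k}k}{16^k}\pmod{p^2},\label{spor}\\
\sum_{k=0}^{p-1}\frac{k\binom{2k}k^2}{(-2)^k}&\equiv\frac43\leg{-1}p\sum_{k=0}^{p-1}\frac{k\binom{4k}{2k}\binom{2k}k}{16^k}\pmod{p^2}.\label{spork}
\end{align}

{\rm(ii)} Let $s,t\in\{2,3,4,6\}$ with $s\le t$, and let $x,y\in\Q\setminus\{0,1\}$. There exist nonzero $c\in\Q$ and $d\in\Z$ such that
\begin{equation}\label{two}
S_s(x)\equiv c\leg dpS_t(y)\pmod{p^2}\quad\text{for almost all }p
\end{equation}
if and only if either $s=t$ and $y\in\{x,1-x\}$, or
\[
(s,t)=(2,4),\qquad x\in\{-8,9\},\qquad y\in\{4,-3\}.
\]
\end{theorem}

\begin{remark}
Congruence \eqref{spor} reads $S_2(-8)\equiv\leg{-1}pS_4(4)$. Both sides are $8$ modulo $25$ when $p=5$, and $7$ modulo $49$ when $p=7$. Part (ii) says that \eqref{dual} and \eqref{spor} account for all pairs satisfying \eqref{two}. For example, for every rational $h\ne0,\pm1$ and almost all $p$,
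\[
S_2\left(\frac{4h}{(1+h)^2}\right)\equiv\leg{4-2h^2}pS_4\left(\frac{h^4}{(2-h^2)^2}\right)\pmod p,
\]
but the modulus can be raised to $p^2$ only when $h=-2$.

The familiar evaluations of single sums modulo $p^2$ take place at singular fibres or at curves with complex multiplication; see Coster and van Hamme \cite{CvH}, Kibelbek et al.\ \cite{KLMSY} and Beukers \cite{B}. The curve behind \eqref{spor} is $Y^2=X^3+X^2+X$. Its $j$-invariant $2048/3$ is not an integer, so it has no complex multiplication.
\end{remark}

To state the general criterion behind Theorem \ref{T1}, we introduce for $x\neq0,1$ the elliptic curves
\begin{align*}
E_2(x)&:\ Y^2=X(X+1)(X+x), & E_3(x)&:\ Y^2=X^3+(X+4x/27)^2,\\
E_4(x)&:\ Y^2=X^3+X^2+xX/4, & E_6(x)&:\ Y^2=X^3+X^2-4x/27.
\end{align*}
Let $\nabla$ be differentiation with respect to $x$ in de Rham cohomology (the Gauss--Manin connection). The classes
\[
\omega=\frac{dX}Y\qquad\text{and}\qquad\eta=x(1-x)\nabla\omega
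\]
form a basis of $\dR(E_s(x))$. We call the span of $\eta$ the \emph{marked line}. It gives a marked line on every quadratic twist of $E_s(x)$ as well.

Suppose that $E_1,\dots,E_n$ are such twists, all defined over $\Q$ and isogenous over $\Q$. Pulled back to $E_1$, the marked line of $E_i$ is spanned by $\eta+\gamma_i\omega$ for a unique $\gamma_i\in\Q$. This number does not depend on the isogeny, because $\operatorname{Hom}_\Q(E_1,E_i)\cong\Z$.

\begin{theorem}\label{T2}
For $i=1,\dots,n$ let $s_i\in\{2,3,4,6\}$ and $x_i\in\Q\setminus\{0,1\}$, and let $c_i\in\Q$ and $d_i\in\Z$ be nonzero. Let $E_i$ be the twist of $E_{s_i}(x_i)$ by $d_i$. Assume that $n\le3$, or that the $E_i$ are all isogenous over $\Q$. Then
\begin{equation}\label{lin}
\sum_{i=1}^nc_i\leg{d_i}pS_{s_i}(x_i)\equiv0\pmod{p^2}\quad\text{for almost all }p
\end{equation}
if and only if the $E_i$ are all isogenous over $\Q$ and
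\[
\sum_{i=1}^nc_i=\sum_{i=1}^nc_i\gamma_i=0.
\]
\end{theorem}

\begin{remark}
Rosen \cite{R} has conjectured that congruences between entries of crystalline Frobenius matrices, valid for almost all $p$, always have a geometric cause. Theorem \ref{T2} is an unconditional statement of this kind modulo $p^2$. The difficulty is to show that a certain analogue $\beta_p(E)$ of a Fermat quotient is nonzero modulo $p$ for infinitely many $p$. We obtain this from Elkies' theorem \cite{E} that every elliptic curve over $\Q$ has infinitely many supersingular primes.

For $n\ge4$ and several isogeny classes, one would need the linear independence of the sequences $\beta_p(E)$ for different curves. We do not prove this. Nor do we show that $\beta_p(E)\not\equiv0\pmod p$ for infinitely many \emph{ordinary} primes when $E$ has no complex multiplication.
\end{remark}

By Theorem \ref{T2}, any three sums from one isogeny class are linearly dependent modulo $p^2$. Here are two instances.

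\begin{corollary}\label{C1}
Let $x$ be a $p$-adic integer with $p\nmid x(1-x)$. Then
\begin{equation}\label{three1}
S_2(x)\equiv x\leg xpS_2\left(\frac1x\right)+(1-x)\leg{1-x}pS_2\left(\frac x{x-1}\right)\pmod{p^2}.
\end{equation}
If also $p\nmid 1+x$, then
\begin{equation}\label{three2}
(1+x)\leg{1+x}pS_4\left(\frac{4x}{(1+x)^2}\right)\equiv S_2(x)+x\leg xpS_2\left(\frac1x\right)\pmod{p^2}.
\end{equation}
\end{corollary}

It follows from \eqref{dual} that $S_s(1/2)\equiv0\pmod{p^2}$ whenever $\leg{D_s}p=-1$; see \cite[Corollary 1.3]{S}. Our last theorem is the converse.

\begin{theorem}\label{T3}
Let $s\in\{2,3,4,6\}$ and $x\in\Q\setminus\{0,1\}$. If $S_s(x)\equiv0\pmod{p^2}$ for a set of primes of positive upper density, then $x=1/2$.
\end{theorem}

We prove Theorem \ref{T2} and Corollary \ref{C1} in Section 2. In Section 3 a real invariant of the marked line gives Theorem \ref{T3} and the case $s=t$ of Theorem \ref{T1}(ii). Section 4 completes the proof of Theorem \ref{T1}, using the classification of rational isogenies by Mazur and Kenku.

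\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

Fix $s$, and write
\[
P=x(1-x),\qquad \kappa=\frac{s-1}{s^2},\qquad F(x)={}_2F_1\left(\frac1s,1-\frac1s;1;x\right).
\]
It is classical that the period of $\omega$ over the cycle vanishing at $x=0$ is $2\pi iF(x)$, and that $\omega$ satisfies the hypergeometric equation $(PF')'=\kappa F$. Thus
\begin{equation}\label{GM}
\nabla\omega=\eta/P,\qquad\nabla\eta=\kappa\omega .
\end{equation}

We use the following standard properties of crystalline cohomology (cf.\ \cite{K2}). Let $\mathcal R$ be a $p$-adically complete ring without $p$-torsion. Let $x,z\in\mathcal R$, with $x(1-x)$ a unit and $z\equiv x^p\pmod p$. The Frobenius morphism in characteristic $p$ induces a linear map
\[
\Phi:\dR(E_s(z)/\mathcal R)\longrightarrow\dR(E_s(x)/\mathcal R).
\]
It is compatible with base change and with the connection, and $\Phi\omega\equiv0\pmod p$. If $z$ is replaced by $z+\varepsilon$ with $\varepsilon\in p\mathcal R$, then $\Phi\eta$ is replaced by
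\begin{equation}\label{taylor}
\sum_{n\ge0}\frac{\varepsilon^n}{n!}\,\Phi(\nabla^n\eta).
\end{equation}
For $\mathcal R=\Z_p$ and $z=x$, the map $\Phi$ has determinant $p$ and trace $a_p=p+1-\#E_s(x)(\F_p)$.

The next lemma is our tool. For $s=2,3$ and ordinary reduction it amounts to Beukers' congruence \cite[Theorem 1.3]{B} for the quotient of $F$ by its Frobenius transform. We need it at supersingular points, so we give a proof that applies everywhere.

\begin{lemma}\label{L1}
The classes $\omega,\eta$ form a basis over $\mathcal R$, and
\begin{equation}\label{frob}
\Phi\eta\equiv S_s(x)\,\eta-x(1-x)S_s'(x)\,\omega\pmod{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
We first examine the points $x=0,1,\infty$. There we put $x=\varpi$, $x=1-\varpi$, $x=\varpi^{-s}$ respectively, and at infinity we also replace $(X,Y)$ by $(X/\varpi^2,Y/\varpi^3)$. Let $W$ be the ring of Witt vectors of $\overline{\F}_p$. In each case we get a Weierstrass equation over $W[[\varpi]]$, whose differential $\omega_0$ equals $\omega$, $\omega$, $\omega/\varpi$ respectively.

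We claim that the cohomology over the $p$-adic completion of $W((\varpi))$ contains a $W[[\varpi]]$-lattice $\Lambda$ with these properties: it contains $\omega_0$, the cup product $\langle\ ,\ \rangle$ is integral on it, and it is stable under $\varpi\,d/d\varpi$ and under $\Phi\circ\sigma^*$. Here $\sigma$ is a suitable lift of Frobenius with $\sigma(\varpi)/\varpi^p\in W[[\varpi]]^\times$.

If $x=\infty$ and $s\ne2$, the curve is smooth over $W[[\varpi]]$, and we take its cohomology with $\sigma(\varpi)=\varpi^p$. In all other cases it is a Tate curve whose parameter $q$ is a unit times $\varpi^e$, with $1\le e\le4$. We then take $\sigma(q^{1/e})=q^{p/e}$, and let $\Lambda$ be spanned by the canonical differential $\omega_{\rm can}$ and its derivative $\eta_{\rm can}$ under $q\,d/dq$. By \cite[Appendices 1 and 2]{K1}, the class $\eta_{\rm can}$ is horizontal, $\langle\omega_{\rm can},\eta_{\rm can}\rangle=1$, and $\Phi\circ\sigma^*$ multiplies the two classes by $p$ and $1$. This proves the claim.

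Consequently
\begin{equation}\label{local}
\omega,\eta\in\Lambda\ \ \text{at }x=0,1,\qquad\quad
\omega\in\varpi\Lambda,\ \ \eta\in\varpi^{1-s}\Lambda\ \ \text{at }x=\infty .
\end{equation}
The fibre at $x=0$ is $Y^2=X^2(X+1)$, and $\omega$ has residues $\pm1$ at its node. So, up to a common sign, $\omega\equiv\omega_{\rm can}$ and $\eta\equiv e\eta_{\rm can}$ modulo $\varpi\Lambda$ at $x=0$. By \eqref{GM} the function $\langle\omega,\eta\rangle$ is constant. Hence it equals the $p$-adic unit $e$, and $\omega,\eta$ form a basis.

Since $\Phi\nabla\eta=\kappa\Phi\omega\equiv0\pmod p$, formula \eqref{taylor} shows that $\Phi\eta$ modulo $p^2$ does not depend on $z$. It therefore suffices to treat the case where $\mathcal R$ is the completion of $\Z_p[x,1/P]$ and $z=x^p$. Write $\Phi\eta\equiv A\eta+B\omega\pmod{p^2}$ with $A,B\in(\Z/p^2\Z)[x,1/P]$. We have
\[
\nabla\Phi\eta=px^{p-1}\kappa\,\Phi\omega\equiv0\pmod{p^2}.
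\]
Hence $B=-PA'$ and $(PA')'=\kappa A$.

To expand $A=\langle\omega,\Phi\eta\rangle/\langle\omega,\eta\rangle$ at $0,1,\infty$ we may use $z=\sigma(x)$. By \eqref{local}, $A$ has no pole at $0$ or $1$, and its order in $\varpi$ at infinity is at least $1+p(1-s)>-ps$. Thus $A$ is a polynomial of degree less than $p$. Also $A(0)=1$, because $\Phi\circ\sigma^*$ fixes $\eta_{\rm can}$. Finally, the differential equation gives
\[
(k+1)^2A_{k+1}=\left(k+\frac1s\right)\left(k+1-\frac1s\right)A_k
\]
for the coefficients of $A$. Therefore $A=S_s$ in $(\Z/p^2\Z)[x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $p$ be large and put $T_i=\leg{d_i}pS_{s_i}(x_i)$. Twisting by $d_i$ multiplies $\Phi$ by $\leg{d_i}p$. So if $\xi$ generates the marked line of $E_i$ over $\Z_p$, then Lemma \ref{L1} gives
\begin{equation}\label{char}
\Phi\xi\equiv T_i\xi\quad\text{modulo }p^2\text{ and }\omega .
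\end{equation}
As $\Phi\omega\equiv0\pmod p$, we get in particular $T_i\equiv a_p(E_i)\pmod p$.

Suppose that \eqref{lin} holds. Then $\sum c_ia_p(E_i)\equiv0\pmod p$, and Hasse's bound turns this into an equality for large $p$. By Chebotarev's theorem the same linear relation holds among the characters of the $\ell$-adic representations of the $E_i$. By Faltings \cite{F} these representations are semisimple, and those of non-isogenous curves have no common constituent. Hence the $c_i$ add up to zero within each $\Q$-isogeny class. Each class that occurs thus contains at least two of the $E_i$, so there is only one class when $n\le3$.

We may now assume that the $E_i$ are all isogenous and that $\sum c_i=0$. On $E_1$ write
\[
\Phi\omega=p\alpha_p\omega+p\beta_p\eta,\qquad\Phi\eta=\lambda_p\omega+\mu_p\eta ,
\]
with coefficients in $\Z_p$. An isogeny of degree prime to $p$ induces an isomorphism on cohomology which commutes with $\Phi$ and respects the line spanned by $\omega$. Applying \eqref{char} to $\xi=\eta+\gamma_i\omega$, we find
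\begin{equation}\label{affine}
T_i\equiv\mu_p+p\beta_p\gamma_i\pmod{p^2},
\end{equation}
and so
\[
\sum_{i=1}^nc_iT_i\equiv p\beta_p\sum_{i=1}^nc_i\gamma_i\pmod{p^2}.
\]
This proves the sufficiency of the conditions.

For the necessity, the determinant and trace of $\Phi$ give
\begin{equation}\label{det}
\alpha_p\mu_p-\beta_p\lambda_p=1,\qquad \mu_p\equiv a_p(E_1)\pmod p .
\end{equation}
If $p$ is supersingular for $E_1$, then $p\mid\mu_p$, and hence $p\nmid\beta_p$. There are infinitely many such primes by \cite{E}. So \eqref{lin} forces $\sum c_i\gamma_i=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $a\ne0$, the curves
\begin{equation}\label{models}
\begin{aligned}
s=2:&\ \ Y^2=X(X+a)(X+b), &\qquad s=3:&\ \ Y^2=X^3+a(X+b)^2,\\
s=4:&\ \ Y^2=X^3+aX^2+bX, & s=6:&\ \ Y^2=X^3+aX^2+b
\end{aligned}
\end{equation}
are the twists by $a$ of $E_2(b/a)$, $E_3(27b/(4a))$, $E_4(4b/a^2)$ and $E_6(-27b/(4a^3))$. The differential $\omega$ of the untwisted curve corresponds to $\sqrt a\,\omega_0$, where now $\omega_0=dX/Y$ on \eqref{models}. Hence, when $a$ and $b$ depend on a parameter $h$,
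\begin{equation}\label{line}
\nabla_{d/dh}\,\omega_0+\frac{a'}{2a}\,\omega_0\quad\text{lies on the marked line.}
\end{equation}
This vector is nonzero if the argument of $E_s$ has nonzero derivative in $h$.

After translations of $X$, the curve $E_2(x)$ is the twist of $E_2(1/x)$ by $x$, the twist of $E_2(x/(x-1))$ by $1-x$, and the twist of $E_4(4x/(1+x)^2)$ by $1+x$. By \eqref{line} with $h=x$, these three marked lines have
\[
\gamma=\frac{1-x}2,\qquad\gamma=-\frac x2,\qquad\gamma=\frac{x(1-x)}{2(1+x)} .
\]
The marked line of $E_2(x)$ itself has $\gamma=0$. The twisting factors are $p$-adic units, so \eqref{affine} applies and gives \eqref{three1} and \eqref{three2}.
\end{proof}

\section{Proofs of Theorem \ref{T3} and of Theorem \ref{T1}(ii) for $s=t$}

For real $x\ne0,1$, write $\eta=z_1\omega+z_2\overline\omega$ in the Hodge decomposition of $H^1(E_s(x)(\C),\C)$, and put
\[
I_s(x)=|z_1/z_2| .
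\]
This number is unchanged by twisting, and by isogenies which respect the marked lines.

\begin{lemma}\label{L2}
The function $I_s$ is injective on $(-\infty,0)\cup(0,1/2]$, and $I_s(1/2)=0$.
\end{lemma}

\begin{proof}
On each of the intervals $(-\infty,0)$ and $(0,1)$, choose nonzero integral cycles on which complex conjugation acts by $+1$ and $-1$. The periods of $\omega$ over them are real and purely imaginary respectively, and they never vanish. Let $u$ and $v$ be $P$ times their logarithmic derivatives, in some order. Comparing periods gives
\[
\eta=\frac{u+v}2\,\omega\pm\frac{u-v}2\,\overline\omega .
\]
So $u\ne v$, and $I_s=|1+\rho|/|1-\rho|$ with $\rho=u/v$. By \eqref{GM},
\begin{equation}\label{ric}
u'=\kappa-\frac{u^2}P,\qquad v'=\kappa-\frac{v^2}P,\qquad
\rho'=\frac{(v-u)(\kappa P+uv)}{Pv^2}.
\end{equation}
Conjugation preserves the vanishing cycle at $0$ up to sign, so we may take $u=PF'/F$. The other period has a logarithmic singularity at $0$. As $x\to0$ we thus have $u\sim\kappa x$, $v\sim1/\log|x|$ and $\rho\to0$.

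\emph{Case 1.} $0<x<1$.

The second cycle is a multiple of the vanishing cycle at $1$, whose period is proportional to $F(1-x)$. So $v(x)=-u(1-x)$. From $F'>0$ and \eqref{ric} we get $0<u<\kappa x$. Hence $0<-uv<\kappa^2P<\kappa P$, and $\rho'<0$. Thus $\rho$ decreases from $0$ to $-1$ on $(0,1/2]$.

\emph{Case 2.} $x<0$.

Here $P<0$, so $u$ and $v$ are increasing and therefore negative. Pfaff's transformation
\[
(1-x)^{1/s}F(x)={}_2F_1\left(\frac1s,\frac1s;1;\frac x{x-1}\right)
\]
shows that the left side decreases in $x$. This means that $|u|<|x|/s$.

To bound $v$, put $r=-x$, $\delta=1-1/s$ and $w=-v-\delta(1+r)$. Then \eqref{ric} becomes
\[
\frac{dw}{dr}=\frac{w^2}{r(1+r)}+\frac{2\delta w+\delta^2}r .
\]
Suppose that $w\ge0$ at some point. Then $w>0$ for all larger $r$. Since $2\delta\ge1$, the positive function $r/w$ has derivative at most $-1/(1+r)$ there, which is impossible on an unbounded interval. So $|v|<\delta(1-x)$.

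The two bounds give $uv<\kappa|P|$, so $\rho'\ne0$. As $\rho$ is positive, never equals $1$ and tends to $0$ at $x=0$, it maps $(-\infty,0)$ injectively into $(0,1)$.

The lemma follows, since $(1+\rho)/(1-\rho)$ is nonnegative and injective on $[-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)} for $s=t$]
The sufficiency is \eqref{dual}. Conversely, suppose that \eqref{two} holds. By \eqref{dual} we may assume $x,y\le1/2$. Theorem \ref{T2} with $n=2$ gives an isogeny from $E_s(x)$ to a twist of $E_s(y)$ which respects the marked lines. Hence $I_s(x)=I_s(y)$, and $x=y$ by Lemma \ref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{dual} we may assume $x\le1/2$. Almost all primes in the given set are supersingular for $E_s(x)$. For a curve without complex multiplication the supersingular primes have density zero \cite{Se}. So $E_s(x)$ has complex multiplication by a field $K$, and by Deuring's criterion almost all primes in the set are inert in $K$.

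The field $K$ has two eigenlines in $\dR$, both defined over $\Q$. One is spanned by $\omega$. The other is spanned over $\C$ by $\overline\omega$, and over $\Q$ by $\eta+\gamma\omega$ for some $\gamma\in\Q$. At a large inert prime, Frobenius conjugates the action of $K$, so $\Phi$ interchanges the two lines. In the notation of Section 2 this says that $\mu_p+p\beta_p\gamma=0$. Hence
\[
S_s(x)\equiv-p\beta_p\gamma\pmod{p^2},
\]
where $p\nmid\beta_p$ by \eqref{det}. The hypothesis now forces $\gamma=0$, that is, $I_s(x)=0$. By Lemma \ref{L2}, $x=1/2$.
\end{proof}

\section{Proofs of Theorem \ref{T1}(i) and of Theorem \ref{T1}(ii) for $s\ne t$}

To each model in \eqref{models} we attach the quantity $G=a^2$. For $s=6$ it equals $c_4/16$, where $c_4$ is the usual invariant. Any curve with $c_4\neq0$ takes that form after adjoining $\sqrt{c_4}$ and translating $X$.

Suppose that two models \eqref{models} vary with a parameter $h$, together with an isogeny which matches their differentials $dX/Y$ up to a constant factor. Let $G$ and $\widetilde G$ be the attached quantities. A marked line does not contain $dX/Y$. So by \eqref{line}, if the isogeny respects the marked lines at $h=h_0$, then
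\begin{equation}\label{crit}
\frac{d}{dh}\log\frac G{\widetilde G}=0\quad\text{at }h=h_0 .
\end{equation}
The converse holds when the vector in \eqref{line} is nonzero. In classical language, \eqref{crit} says that the multiplier of the modular equation is stationary.

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
The quotients of $Y^2=X(X+1)(X+h^2)$ by the points $(0,0)$ and $(-1,0)$ are
\[
Y^2=X\bigl(X+(1+h)^2\bigr)(X+4h)\qquad\text{and}\qquad Y^2=X^3+2(2-h^2)X^2+h^4X .
\]
They are $E_2(x)$ and the twist of $E_4(y)$ by $4-2h^2$, where $x=4h/(1+h)^2$ and $y=h^4/(2-h^2)^2$. The function $(2-h^2)/(1+h)^2$ has a critical point at $h=-2$. At this point $4-2h^2=-4$, and
\[
x=-8,\qquad y=4,\qquad\frac{x'}{x(1-x)}=\frac16,\qquad\frac{y'}{y(1-y)}=-\frac23 .
\]
So there is an isogeny of degree $4$ over $\Q$, from $E_2(-8)$ to the twist of $E_4(4)$ by $-1$, which respects the marked lines. Both curves have good reduction at every $p>3$. Now \eqref{char} gives \eqref{spor}.

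By \eqref{crit}, the isogeny scales $\omega$ and $\nabla_{d/dh}\,\omega$ by the same factor. Comparing the coefficients of $\omega$ in \eqref{frob}, we therefore get
\[
x'S_2'(x)\equiv\leg{-1}p\,y'S_4'(y)\pmod{p^2}.
\]
As $x'/x=3/2$ and $y'/y=2$, this is \eqref{spork}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)} for $s\ne t$]
The sufficiency follows from \eqref{dual} and \eqref{spor}. Suppose that \eqref{two} holds. By Theorem \ref{T2}, some isogeny over $\Q$ from $E_s(x)$ to a twist of $E_t(y)$ respects the marked lines. We shall use the following consequence of \eqref{models}:
\begin{equation}\label{square}
\text{a rational quadratic twist of }E_6(y),\ y\in\Q,\text{ has }c_4\in(\Q^\times)^2 .
\end{equation}

\emph{Step 1. Reduction to finitely many modular curves.}

The curves in a $\Q$-isogeny class are the vertices of a product of finite trees, one for each prime $\ell$, whose edges are the $\ell$-isogenies. Each model \eqref{models} determines a \emph{segment of type $s$} in this graph:
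\begin{itemize}
\item for $s=6$, the vertex itself;
\item for $s=4$ and $s=3$, the $2$-edge, respectively $3$-edge, whose kernel is given by $X=0$;
\item for $s=2$, the path of two $2$-edges whose kernels are given by $X=0$ and $X=-a$.
\end{itemize}
Up to a constant factor, $G$ depends only on the unoriented segment. Indeed, reversing the orientation replaces $a$ by $-2a$, $-27a$, $-a$ for $s=4,3,2$.

We have two segments of different types. Let $n_\ell$ be the diameter of the image of their union in the $\ell$-tree, and put $M=\prod\ell^{n_\ell}$. Then $M$ is divisible by $2$ or $3$, and it is the degree of a cyclic isogeny over $\Q$. By Mazur \cite{Ma} and Kenku \cite{Ke}, such a degree is at most $19$ or is one of $21,25,27,37,43,67,163$. Hence
\[
M\in\{2,3,4,6,8,9,12,16,18\}\cup\{10,14,15,21,27\}.
\]

\emph{Step 2. The cases $M=10,14,15,21,27$.}

Here one segment is a vertex, of type $6$, at an end of the cyclic isogeny. The other is a $2$-edge if $M$ is even, and a $3$-edge if $M$ is odd. The $j$-invariants for $M=14,15,21,27$ are listed in \cite[Table 4]{L}.

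For $M=14,27$ they are $-15^3$, $255^3$ and $-3\cdot160^3$. In each case $j(j-1728)=c_4^3c_6^2/\Delta^2$ has odd $5$-adic order, contrary to \eqref{square}.

For $M=15,21$ all the $j$-invariants have even denominator, and we let $\nu$ be the $2$-adic valuation. For $M=10$ we let $\nu$ be the $3$-adic valuation. The four rational cusps exhaust $X_0(10)(\F_3)\cong\mathbb P^1(\F_3)$, so $\nu(j)<0$ in this case too.

Thus our curves are twists of Tate curves at $\nu$. Let $q$ be the parameter of the vertex. Let $\tilde q$ be the parameter of that end of the edge at which the kernel consists of roots of unity. Then $\tilde q^{\,m}=q^n$, where $mn$ divides $M$ and is divisible by $5$ or $7$. With respect to the canonical differential, $G$ is a constant times
\[
1+240\sum_{k\ge1}\frac{k^3q^k}{1-q^k},\qquad
\biggl(1+24\sum_{k\ge1}\frac{kq^k}{1+q^k}\biggr)^2,\qquad
\biggl(\sum_{k,l\in\Z}q^{k^2+kl+l^2}\biggr)^4
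\]
for the types $6,4,3$. So $q\,d\log G/dq$ lies in $Cq(1+q\Z[[q]])$ with $C=240,48,24$ respectively. Taking $q$ as the parameter in \eqref{crit}, and noting that $n/m$ is a unit at $\nu$, we obtain
\[
\nu(240q)=\nu(C\tilde q),
\]
where $C$ is the constant of the edge. For $M=10$ this gives $\nu(\tilde q)=\nu(q)$, although $m\ne n$. For $M=15,21$ it gives $\nu(\tilde q)=\nu(q)+1$, although $m\nu(\tilde q)=n\nu(q)$ with $m,n$ odd. So these cases do not occur.

\emph{Step 3. Parametrization of the remaining cases.}

For $M=2$ and $M=3$, the segments are a twist of $E_4(h)$ or $E_3(h)$ and its own edge. For the other values of $M$, the curve $X_0(M)$ has genus zero and no elliptic points. Each family below carries a cyclic $M$-isogeny over $\Q(h)$, and its $j$-invariant has degree $[\mathrm{SL}_2(\Z):\Gamma_0(M)]$. So $h$ is a coordinate on $X_0(M)$, and our configuration is a quadratic twist of the fibre at a rational $h$.

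Write $[A,B]$ for the curve $Y^2=X(X+A)(X+B)$. It has three $2$-edges. The formula $(a,b)\mapsto(-2a,a^2-4b)$ for a $2$-isogeny gives the following values of $G$, up to square constants:
\[
\begin{array}{ll}
\text{paths centred at }[A,B]: & A^2,\quad B^2,\quad (A-B)^2;\\[2pt]
\text{the three edges}: & (A+B)^2,\quad (2A-B)^2,\quad (A-2B)^2;\\[2pt]
\text{their other ends}: & A^2+14AB+B^2,\quad 16A^2-16AB+B^2,\quad A^2-16AB+16B^2;\\[2pt]
\text{the vertex }[A,B]: & A^2-AB+B^2 .
\end{array}
\]

For $M=4$, both segments lie in the star of $[1,h]$.

For $M=8$, the first and last interior vertices of a longest path are $[1,h^2]$ and $[(1+h)^2,(1-h)^2]$, up to twists, by Landen's transformation. For $M=16$ they are $[1,h^4]$ and $[(1+h)^4,(1-h)^4]$. In both cases they are joined through the first edges in the above list. One segment belongs to each of these two vertices. It is a path centred there, an outward edge, or the end of an outward edge.

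For $M=12$, put $U=h^4-6h^2-3$ and $V=h^4+18h^2-27$. Jacobi's transformation of degree $3$ joins $[16h,U+8h]$ to $[16h^3,V+8h^3]$ and preserves the order of the edges. The form $G$ of a $3$-edge vanishes exactly where $c_4$ vanishes at both its ends. This gives $(h^2+3)^4$ for the $3$-edge between the two centres, and $(h^2+6h-3)^4$, $(h^2-6h-3)^4$, $(h^2-3)^4$ for the three outer $3$-edges. The two segments together reach at least two outer vertices of the $2$-tree. If neither is a $3$-edge, they lie in different stars.

For $M=6,9,18$ the two segments contain opposite corners of the product of paths. We take the first corner to be $E_3(z)$, with $z$ equal to
\[
h^2(h+3)/4,\qquad h^3,\qquad \bigl(3h/(h^3-2)\bigr)^3
\]
respectively. This vertex has $G=9-8z$, and its $3$-edge has $G=1$. For $M=6$ the point of order $2$ has $X=-h^2/9$, so the $2$-edge has $G=(3-h^2)^2$. The family for $M=18$ arises from that for $M=6$ by $h\mapsto6/(h^3-2)$. We regard the $G$'s as binary forms of degree $4,4,12$. Those at the other corners are then obtained from the Atkin--Lehner involutions
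\[
M=6:\ -2-h,\ \ -\frac{h+3}{h+1};\qquad M=9:\ \frac{1-h}{1+2h};\qquad M=18:\ -\frac2h,\ \ \frac{2-h}{1+h}.
\]

\emph{Step 4. The critical points.}

We are free to choose the longest path and its direction. Up to this choice, the table lists all pairs of segments of different types. Its last column is the numerator of $d\log(G/\widetilde G)/dh$, up to a constant. We abbreviate
\begin{gather*}
N(z)=z^2-16z+16,\qquad R=h^{12}-8h^9+16h^3+16,\\
Q=h^6+24h^5+24h^4+92h^3-48h^2+96h-8,
\end{gather*}
and $(\alpha,\beta)$ runs over $(0,192)$, $(0,-48)$, $(240,2112)$.

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{r|c|l|l|l}
$M$ & types & $G$ & $\widetilde G$ & numerator\\ \hline
\endhead
2 & 6, 4 & $4-3h$ & $1$ & $1$\\
3 & 6, 3 & $9-8h$ & $1$ & $1$\\ \hline
4 & 4, 2 & $(1+h)^2$ or $(1-2h)^2$ & $1$ & $1$\\
 & 6, 2 & $h^2-h+1$ & $1$ & $2h-1$\\
 & 6, 2 & $16h^2-16h+1$ & $1$ & $2h-1$\\
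 & 6, 2 & $h^2+14h+1$ & $1$ & $h+7$\\
 & 6, 4 & $h^2+14h+1$ & $(2-h)^2$ & $3h+5$\\ \hline
8 & 4, 2 & $(2-h^2)^2$ & $(1+h)^4$ & $h+2$\\
 & 4, 2 & $(2-h^2)^2$ & $h^2$ & $h^2+2$\\
 & 6, 2 & $N(h^2)$ & $(1+h)^4$ & $h^3+8h^2-8h-16$\\
 & 6, 2 & $N(h^2)$ & $h^2$ & $h^4-16$\\
 & 6, 4 & $N(h^2)$ & $(h^2+6h+1)^2$ & $h^4+3h^3-8h-16$\\ \hline
16 & 4, 2 & $(2-h^4)^2$ & $(1+h)^8$ & $h^3+2$\\
 & 4, 2 & $(2-h^4)^2$ & $(h^3+h)^2$ & $h^6+3h^4+6h^2+2$\\
 & 6, 2 & $N(h^4)$ & $(1+h)^8$ & $h^7+8h^4-8h^3-16$\\
 & 6, 2 & $N(h^4)$ & $(h^3+h)^2$ & $f_1$\\
 & 6, 4 & $N(h^4)$ & $(2(1+h)^4-(1-h)^4)^2$ & $f_2$\\ \hline
12 & 4, 2 & $V^2$ & $h^2$ & $(h^2+3)^2$\\
 & 4, 2 & $(V+24h^3)^2$ & $h^2$ & $h^4+16h^3+6h^2+9$\\
 & 3, 2 & $(h^2\pm3)^4$ & $h^2$ & $h^2\mp1$\\
 & 3, 2 & $(h^2+6h-3)^4$ & $h^2$ & $(h+1)^2$\\
 & 6, 2 & $V^2+\alpha h^3V+\beta h^6$ & $h^2$ & $f_3$\\
 & 4, 3 & $(U+24h)^2$ & $(h^2-3)^4$ & $3h^2-2h+3$\\
 & 6, 3 & $U^2-48h^2$ & $(h^2+6h-3)^4$ & $f_4$\\
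 & 6, 4 & $U^2-48h^2$ & $(V+24h^3)^2$ & $h^2f_5$\\ \hline
6 & 4, 3 & $(3-h^2)^2$ & $1$ & $h$\\
 & 6, 3 & $9-6h^2-2h^3$ & $(1+h)^4$ & $(h+3)(h^2-6)$\\
 & 6, 4 & $9-6h^2-2h^3$ & $(h^2+4h+1)^2$ & $(h+2)(h-3)(h^2+3h+6)$\\ \hline
9 & 6, 3 & $9-8h^3$ & $(1+2h)^4$ & $2h^3-3h^2-9$\\ \hline
18 & 4, 3 & $(h^6-4h^3-8)^2$ & $(h^3+6h-2)^4$ & $h^6-h^3+3h^2+4$\\
 & 6, 3 & $R$ & $(h^3+6h^2+4)^4$ & $hf_6$\\
 & 6, 4 & $R$ & $Q^2$ & $f_7$\\
\end{longtable}}

\noindent Here
\begin{align*}
f_1&=h^{10}+3h^8+16h^6-16h^4-48h^2-16,\\
f_2&=h^{10}+h^9+3h^8+3h^7+16h^6-16h^4-8h^3-48h^2-16h-16,\\
f_3&=V(h^2+3)^2+\tfrac16\alpha h^3(5h^4+54h^2-27)+\tfrac23\beta h^6,\\
f_4&=h^8-6h^6+4h^5-12h^3+6h^2-9,\\
f_5&=h^8+2h^7-16h^5-30h^4+42h^3+24h^2-60h-27,\\
f_6&=h^{12}+3h^{10}-2h^9-12h^7-6h^4-20h^3-32,\\
f_7&=h^{16}+2h^{15}+12h^{14}-4h^{13}+16h^{12}-48h^{11}+40h^{10}-112h^9\\
&\qquad+9h^8-56h^7-40h^6-96h^5-64h^4-32h^3-192h^2+64h-64 .
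\end{align*}

The value $h=\infty$ is excluded: for $M=2,3,6,9$ one of the two forms vanishes there, and otherwise it is a cusp. The finite rational cusps, which are also excluded, are
\[
\begin{array}{ll}
0,1\ \ (M=2,3,4,9),\qquad & 0,\pm1\ \ (M=8,16),\qquad 0,\pm1,\pm3\ \ (M=12),\\[2pt]
0,1,-2,-3\ \ (M=6), & 0,-1,2\ \ (M=18).
\end{array}
\]

Each $f_i$ is monic with integer coefficients, so its rational roots divide its constant term. For even $h$ we have $f_1\equiv f_2\equiv16\pmod{32}$ and $f_7\equiv64\pmod{128}$. For $4\mid h$ we have $f_6\equiv32\pmod{64}$. For $9\mid h$ we have $f_3\equiv-243\pmod{729}$, and $f_4,f_5>0$ when $|h|\ge9$. Also $f_6(1)=-68$, $f_6(-2)=9760$ and $f_7(1)=-564$. Hence no $f_i$ has a rational root outside the cusps.

The rational root test applied to the other numerators leaves
\[
h=\tfrac12,\ \tfrac12,\ -7,\ -\tfrac53\ \ (M=4),\qquad h=\pm2\ \ (M=8),\qquad h=3\ \ (M=6)
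\]
in the rows with a vertex of type $6$, and $h=-2$ in the first row for $M=8$. At the former points $G$, which equals $c_4$ up to a square, takes the values
\[
\tfrac34,\quad-3,\quad-48,\quad-\tfrac{176}9,\quad-32,\quad-99 .
\]
None of these is a square, so \eqref{square} rules them out.

Only $h=-2$ in the first row for $M=8$ remains. This is the configuration in the proof of part (i). Its path gives $x=-8$ or $9$, and its edge gives $y=4$ or $-3$, according to their orientations. This completes the proof.
\end{proof}

\end{document}
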